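\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\lrt}{\mathfrak{lrt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\FF}{\mathbb{F}}
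\newcommand{\KK}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Lie algebras with arbitrary $\fsl_3$ decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We coordinatize the Lie algebras that contain $\fsl_3$ and are sums of finite-dimensional irreducible $\fsl_3$-modules. In characteristic $0$ no restriction is placed on these modules. The coordinates form an algebra with involution, defined by two identities and a condition on the eigenvalues of an idempotent. It is structurable exactly when the modules are among the six treated previously. We also determine the simple Lie algebras, of any dimension, which go beyond those six and are built from the adjoint module and arbitrary symmetric powers of the natural module and its dual.
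\end{abstract}

\maketitle

\section{Introduction}

Let $\VV$ be a $3$-dimensional vector space over a field $\FF$ of characteristic $0$, and let $\g=\fsl(\VV)$. Write $\VV(a,b)$ for the irreducible $\g$-module of highest weight $a\omega_1+b\omega_2$, and call $a+b$ its \emph{level}. The adjoint representation places $\g$ inside $\fso_8$, hence inside $\fso_{8+r}$, and
\begin{equation}\label{eq:so}
\fso_{8+r}\cong(\g\otimes\FF^{1+r})\oplus S^3\VV\oplus S^3\VV^*\oplus\fso_r .
\end{equation}
Here modules of level $3$ appear. In the simple Lie algebra of polynomial vector fields on $\VV$ all levels appear:
\begin{equation}\label{eq:witt}
W_3\cong\VV\oplus\bigoplus_{k\ge1}\bigl(\VV(1,k)\oplus\VV(0,k-1)\bigr).
\end{equation}

The existing structure theory stops at level $2$. Benkart and Elduque \cite{BE}, completing work of Bahturin and Benkart \cite{BB}, described the Lie algebras containing $\g$ whose constituents are $\FF$, $\VV$, $\VV^*$ and $\g$, and related them to Allison's structurable algebras \cite{A}. Yaseen \cite{Y} added $S^2\VV$ and $S^2\VV^*$, assuming that certain brackets vanish. Recently, De Medts and Smet \cite{DS} removed that assumption. In characteristic $\ne2,3$, they showed that the coordinate algebras for these six modules are the structurable algebras with an idempotent $e$ satisfying $e+\bar e=1$.

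\begin{example}\label{ex:exc}
Over an algebraically closed field, the exceptional Lie algebras other than $\mathsf G_2$ contain $\fso_8$. They decompose like \eqref{eq:so}, as $(\g\otimes\sfA)\oplus S^3\VV\oplus S^3\VV^*\oplus\fs$, where $\fs$ is the centralizer of $\g$:
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
\cL&\mathsf D_4&\mathsf F_4&\mathsf E_6&\mathsf E_7&\mathsf E_8\\ \hline
\dim\sfA&1&4&7&13&25\\ \hline
\fs&0&0&\FF^2&\fsl_2^{\oplus3}&\fso_8\\ \hline
\end{array}
\]
These embeddings are classical (see \cite{D}). In each case $\dim\sfA+2$ is the dimension of a cubic Jordan algebra.\qed
\end{example}

In this paper we remove the restriction on the modules. Theorem \ref{th:main} characterizes the coordinate algebras for all decompositions in characteristic $0$, and for those of level at most $2\ell$ in characteristic $p>4\ell$. The unit element is replaced by an idempotent $u=e+\bar e$ whose left multiplication has eigenvalues
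\[
1,\ -3,\ 5,\ -7,\ \dots
\]
The case $\ell=1$, in which only the eigenvalue $1$ occurs, is the setting of \cite{BE} and \cite{DS}, with the same restriction on the characteristic.

As in \cite{BE}, we use an action of the symmetric group $\sfS_4$. The passage between such actions and Okubo's normal Lie related triple algebras \cite{O} is due to Elduque and Okubo \cite{EO}, and extends a construction of Allison and Faulkner \cite{AF}. What we add is the spectral condition. It detects when the action of $\sfS_4$ comes from a subalgebra $\fsl_3$, it controls the level, and it reduces the axioms to two identities.

We then allow $\g$ and all the symmetric powers $S^k\VV$, $S^k\VV^*$, in characteristic $0$. These are the irreducible modules whose nonzero weights have multiplicity one. Theorem \ref{th:simple} shows that a simple Lie algebra built from them never involves $k\ge4$. If it involves $k=3$, it comes from a cubic Jordan algebra with a Kummer element, as in \eqref{eq:so} and Example \ref{ex:exc}. Simple Lie algebras of bounded level fall under Zelmanov's classification of finite gradings \cite{Z}, but here no bound is assumed. By \eqref{eq:witt}, boundedness fails once the modules $\VV(1,k)$ are admitted.

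\section{Lie algebras with arbitrary $\fsl_3$ decomposition}

Fix $\ell\in\{1,2,\dots,\infty\}$. In this section either $\FF$ has characteristic $0$, or $\ell$ is finite and $\FF$ has characteristic $p>4\ell$. Fix a basis $v_1,v_2,v_3$ of $\VV$, with weights $\ep_i$, dual basis $v_i^*$ and matrix units $E_{ij}$. Let $\fh$ be the diagonal subalgebra of $\g$. A $\g$-module has \emph{level at most $2\ell$} if it is a direct sum of modules $\VV(a,b)$ with $a+b\le2\ell$.

\begin{lemma}\label{le:int}
A $\g$-module $W$ has level at most $2\ell$ if and only if $E_{ij}^{2\ell+1}W=0$ for all $i\ne j$ (for $\ell=\infty$: each such $E_{ij}$ is locally nilpotent). In that case $\mathsf{SL}(\VV)$ acts on $W$. If $W$ is a Lie algebra containing $\g$, the group acts by automorphisms.
\end{lemma}

\begin{proof}
In characteristic $0$ this is standard. In characteristic $p$, the condition is necessary by weights, so assume that it holds. An $\fsl_2$-module on which the $(p-1)$st powers of both root vectors vanish is completely reducible \cite{J}. Hence $W$ is restricted and $\fh$ acts diagonally. A composition factor $\VV(a,b)$ has $a,b\le2\ell$. Then $a+b<p$, and applying $E_{31}$ to a highest weight vector gives $a+b\le2\ell$. So each weight of $W$ lifts uniquely to an integral weight $\mu$ with $|\langle\mu,\beta^\vee\rangle|\le2\ell$ for all roots $\beta$.

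Suppose $0\ne E_\alpha W_\mu\subseteq W_\nu$, and write $\nu-\mu-\alpha=p\kappa$. The theory of $\fsl_2$ gives $\langle\kappa,\alpha^\vee\rangle=0$. Choose roots $\beta$ and $\beta+\alpha$, and put $c=\langle\kappa,\beta^\vee\rangle$. The values of $\nu-\mu$ on their coroots are $pc-1$ and $pc+1$. Both have absolute value at most $4\ell<p$, so $c=0$ and $\kappa=0$.

Thus $W$ is graded by the weight lattice, that is, it is a $G_1T$-module. Its highest weights lie in the closure of the bottom alcove, so the linkage principle \cite[II.9]{Jan} makes it semisimple. Finally, the root subgroups act by the maps $\exp(t\ad E_{ij})$, which are automorphisms because $p>4\ell$.
\end{proof}

Let $\cL\supseteq\g$ be a Lie algebra of level at most $2\ell$, and let $\fs$ be the centralizer of $\g$. Embed $\sfS_3$ in $\mathsf{SL}(\VV)$ by sending $\sigma$ to its permutation matrix times $\operatorname{sgn}\sigma$. Together with the four diagonal sign matrices of determinant $1$, it generates a copy of $\sfS_4$. Let $\ft$ be the fixed space of these sign matrices, and let $\cA$ be their common eigenspace containing $E_{12}$. For $x,y\in\cA$ and $\sigma\in\sfS_3$, define
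\[
x[\sigma(1)\sigma(2)]=\sigma x,\qquad \bar x=-(1\,2)x,\qquad (xy)[13]=[x[12],y[23]].
\]
Then $\cL=\ft\oplus\cA[12]\oplus\cA[23]\oplus\cA[31]$, and for distinct $i,j,k$,
\begin{equation}\label{eq:prod}
x[ij]=-\bar x[ji],\qquad [x[ij],y[jk]]=(xy)[ik].
\end{equation}
Anticommutativity gives $\overline{xy}=\bar y\bar x$. We call $(\cA,-,e)$, with $e=E_{12}$, the \emph{coordinate algebra} of $\cL$.

Now let $\cA$ be any algebra with involution. Write $L_x,R_x$ for its multiplication operators, and $\bar D(x)=\overline{D(\bar x)}$ for an operator $D$. Let $\lrt(\cA)$ be the Lie algebra of triples of operators $(T_0,T_1,T_2)$ such that
\begin{equation}\label{eq:lrt}
\bar T_i(xy)=T_{i+1}(x)y+xT_{i+2}(y)\qquad(i\in\mathbb Z/3).
\end{equation}
Given $u=\bar u\in\cA$ with $L_u$ bijective, the operator $R_u=\overline{L_u}$ is bijective too. We then put
\begin{equation}\label{eq:delta}
\begin{split}
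\delta_1(x,y)&=L_{\bar y}L_x-L_{\bar x}L_y,\qquad \delta_2(x,y)=R_{\bar y}R_x-R_{\bar x}R_y,\\
\delta_0(x,y)&=L_u^{-1}\bigl(\overline{\delta_1(x,y)}\,L_u-L_{\delta_2(x,y)u}\bigr).
\end{split}
\end{equation}
If $(\delta_0,\delta_1,\delta_2)$ takes values in $\lrt(\cA)$, we define an anticommutative bracket on
\[
\widetilde\cK(\cA)=\lrt(\cA)\oplus\cA[12]\oplus\cA[23]\oplus\cA[31]
\]
as follows. The rules \eqref{eq:prod} hold, and $\lrt(\cA)$ is a subalgebra whose triples act on the three copies of $\cA$ componentwise. For $(i,j,k)$ cyclic, $[x[ij],y[ij]]$ is the triple acting on $\cA[ij],\cA[jk],\cA[ki]$ by $\delta_0(x,y),\delta_1(x,y),\delta_2(x,y)$, respectively. Let $\cK(\cA)$ be the subalgebra generated by the three copies of $\cA$.

\begin{theorem}\label{th:main}
Let $\cA$ be an algebra with involution, let $e\in\cA$, and put $u=e+\bar e$. Then $(\cA,-,e)$ is the coordinate algebra of a Lie algebra $\cL\supseteq\g$ of level at most $2\ell$ if and only if the following hold.
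\begin{enumerate}
\item[(0)] $e^2=e\ne0$ and $e\bar e=\bar ee=0$.
\item[(1)] $L_u$ is diagonalizable, and its eigenvalues are integers $\lambda\equiv1\pmod 4$ with $|\lambda|<2\ell$. If $\ell=\infty$, then also $L_{\bar e}L_e$ is locally nilpotent.
\item[(2)] $\bigl(\delta_0(x,y),\delta_1(x,y),\delta_2(x,y)\bigr)\in\lrt(\cA)$ for all $x,y\in\cA$.
\item[(3)] $\delta_0(\overline{yz},x)+\delta_1(\overline{xy},z)+\delta_2(\overline{zx},y)=0$ for all $x,y,z\in\cA$.
\end{enumerate}
In that case $\cK(\cA)$ is such a Lie algebra, with $E_{ij}=e[ij]$. For any such $\cL$, the ideal $\cL_c$ generated by $\g$ satisfies
\[
\cL=\cL_c+\fs,\qquad \cL_c/Z(\cL_c)\cong\cK(\cA),
\]
and $\fs$ acts on the three copies of $\cA$ by derivations of $(\cA,-)$ that annihilate $e$.
\end{theorem}

\begin{proof}
When computing eigenvalues we extend scalars to the algebraic closure and fix $\ii=\sqrt{-1}$. Put $\cW=\cA[13]\oplus\cA[23]$, and let $L_u$ act on it by $x[i3]\mapsto(ux)[i3]$. Define $\rho$ on $\cW$ by $x[23]\mapsto x[13]\mapsto-x[23]$. It commutes with $L_u$, and \eqref{eq:prod} gives
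\begin{equation}\label{eq:key}
\ad u[12]\big|_{\cW}=\rho L_u,\qquad \rho^2=-1.
\end{equation}
Similarly, the squares of $\ad e[12]$ and $\ad e[21]$ act on each summand of $\cW$ as $-L_{\bar e}L_e$ or $-L_eL_{\bar e}$.

We shall also use the matrices
\[
h'=-\ii(E_{12}-E_{21}),\qquad r=E_{12}-E_{21}+E_{33}=\diag(-1,1,-1)\cdot(1\,2).
\]
The element $h'$ is conjugate to $E_{11}-E_{22}$. In a module of level at most $2\ell$ its eigenvalues are integers $m$ with $|m|\le2\ell$, and $r$ acts on the $m$-eigenspace as $\ii^m$.

\smallskip
\emph{Necessity.} In $\cL$ we have $e[ij]=E_{ij}$, and (0) follows. The space $\cW$ is the $(-1)$-eigenspace of $r^2$, so it is the sum of the eigenspaces of $h'$ with $m$ odd. The factorization of $r$ shows that $r|_\cW=\rho$. Since $u[12]=\ii h'$, equation \eqref{eq:key} shows that $L_u$ acts on the $m$-eigenspace as
\begin{equation}\label{eq:eig}
\ii^{-m}\cdot\ii m=(-1)^{(m-1)/2}m.
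\end{equation}
Together with the local nilpotence of $\ad E_{12}$, this proves (1).

Each element of $\ft$ acts on the three copies of $\cA$ by a triple in $\lrt(\cA)$. For $(i,j,k)$ cyclic, the Jacobi identity and \eqref{eq:prod} show that $[x[ij],y[ij]]$ acts on $\cA[jk]$ by $\delta_1(x,y)$ and on $\cA[ki]$ by $\delta_2(x,y)$. Equation \eqref{eq:lrt}, with index $1$ and first factor $u$, forces the remaining component to be $\delta_0(x,y)$. This proves (2). Condition (3) is the Jacobi identity for $x[12],y[23],z[31]$, evaluated on $\cA[12]$.

The three copies of $\cA$ generate an ideal containing $\g$. It equals $\cL_c$ because $u\cA=\cA$. Every nontrivial constituent lies in $[\g,\cL]$, so $\cL=\cL_c+\fs$. We have just obtained a surjective homomorphism $\cL_c\to\cK(\cA)$. Its kernel consists of the elements of $\ft\cap\cL_c$ that centralize the $\cA[ij]$, and this is $Z(\cL_c)$ because $Z(\cL_c)\subseteq\fs\subseteq\ft$. The action of $\fs$ commutes with $\sfS_4$ and annihilates $\g$, which gives the last assertion.

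\smallskip
\emph{Sufficiency.} Assume (0)--(3). We first check that $\widetilde\cK(\cA)$ is a Lie algebra. The Jacobi identity holds for
\begin{itemize}
\item two elements of $\lrt(\cA)$ and any third element, trivially;
\item $T,x[ij],y[jk]$, by \eqref{eq:lrt};
\item $x[ij],y[ij]$ and an element of another copy of $\cA$, by \eqref{eq:delta};
\item $x[12],y[23],z[31]$, by (3) and its cyclic permutations.
\end{itemize}
Up to cyclic symmetry, the remaining triples lie in $\cE=\lrt(\cA)\oplus\cA[12]$. The first three cases say that $\ad:\cE\to\mathfrak{gl}(\cW)$ preserves brackets. This map is injective: $R_u$ is injective, and a triple with $T_1=T_2=0$ has $\bar T_0(\cA\cA)=0$, where $\cA\cA=\cA$. Hence $\cE$ is a Lie algebra, and so is $\widetilde\cK(\cA)$.

Write $\cK=\cK(\cA)$. Since $\cA[12]=[u[13],\cA[32]]$, it is generated by $\cW$. By (0),
\[
[e[ij],e[jk]]=e[ik],\qquad [e[ij],e[ik]]=0=[e[ik],e[jk]].
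\]
These Steinberg relations define $\fsl_3$ in characteristic $\ne2,3$, so we may identify $e[ij]$ with $E_{ij}$.

Next we bound the level. If $\ell=\infty$, then $L_{\bar e}L_e$ is locally nilpotent, and hence so is $L_eL_{\bar e}$. Therefore $\ad E_{12}$ and $\ad E_{21}$ are locally nilpotent on $\cW$, and so on $\cK$.

Suppose that $\ell$ is finite. By \eqref{eq:key} and (1), $\ad h'$ is diagonalizable on $\cW$, with odd eigenvalues of absolute value less than $2\ell$. It is therefore diagonalizable on $\cK$. The element $u[13]$ is a sum of eigenvectors with eigenvalues $\pm1$. So $\cA[12]=[u[13],\cA[32]]$ lies in the sum of the eigenspaces with even eigenvalues of absolute value at most $2\ell$. The same holds for $\cE\cap\cK$, because $[h',\lrt(\cA)]\subseteq\cA[12]$.

Complete $h'$ to a standard triple $e',h',f'$ in the $\fsl_2$ generated by $E_{12}$ and $E_{21}$. This subalgebra preserves $\cW$ and $\cE\cap\cK$, and $e',f'$ shift eigenvalues by $\pm2$. Hence $(\ad e')^{2\ell+1}=(\ad f')^{2\ell+1}=0$. In characteristic $p$ the shifts cannot wrap around, since $p$ divides no even integer between $2$ and $4\ell+2$. The exponentials of multiples of $\ad e'$ and $\ad f'$ are automorphisms, and the group they generate carries $e'$ to $E_{12}$ and to $E_{21}$. Thus $(\ad E_{12})^{2\ell+1}=(\ad E_{21})^{2\ell+1}=0$.

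In both cases, cyclic symmetry and Lemma \ref{le:int} show that $\cK$ has level at most $2\ell$.

It remains to identify the coordinate algebra of $\cK$. On the subspace of $\cW$ where $L_u=\lambda$ and $\rho=\pm\ii$, we have $\ad h'=\pm\lambda$. There $r$ acts as $\ii^{\pm\lambda}=\pm\ii$, because $\lambda\equiv1\pmod4$. So $r|_\cW=\rho$. In particular, $r^2=\diag(-1,-1,1)$ acts as $-1$ on $\cW$ and as $1$ on $\cE\cap\cK$. By cyclic symmetry, the sign matrices have the $\cA[ij]$ as their nontrivial common eigenspaces.

The factorization of $r$ now shows that $(1\,2)$ interchanges $x[13]$ and $x[23]$. It then sends $(ux)[12]=[u[13],x[32]]$ to $(ux)[21]$. By cyclic symmetry again, all of $\sfS_3$ acts by permuting indices. Hence the coordinate algebra of $\cK$ is $(\cA,-,e)$.
\end{proof}

\begin{corollary}\label{co:main}
The map $\cA\mapsto\cK(\cA)$ gives a bijection between the isomorphism classes of triples $(\cA,-,e)$ satisfying \textup{(0)--(3)} and those of centerless Lie algebras $\cL\supseteq\g$ of level at most $2\ell$ that are generated by $\g$ as an ideal. Here isomorphisms of Lie algebras are required to fix $\g$ pointwise. Moreover:
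\begin{itemize}
\item $\cK(\cA)$ is simple if and only if $(\cA,-)$ is simple.
\item $\cA$ is unital if and only if $\cK(\cA)$ has level at most $2$. In that case $\cA$ is structurable and $e+\bar e=1$.
\end{itemize}
\end{corollary}

\begin{proof}
Both constructions respect isomorphisms and $\cK(\cA)$ is centerless, so the bijection follows from Theorem \ref{th:main}.

By \cite[Sec.~2]{EO}, $\cA$ is a normal Lie related triple algebra. It is shown there that such an algebra with $\cA\cA\neq0$ is simple exactly when $\cK(\cA)$ has no nontrivial $\sfS_4$-invariant ideal, and that the unital ones are the structurable algebras. Every ideal of $\cK(\cA)$ is a $\g$-submodule, hence is $\sfS_4$-invariant. This proves the first item.

If $\cA$ is unital, then $u\cdot1=u\cdot u$ forces $u=1$. So $\cA$ is unital if and only if $L_u$ is the identity. By \eqref{eq:eig}, this holds in level at most $2$. A constituent of level at least $3$ has the $h'$-eigenvalue $3$, and gives $L_u$ the eigenvalue $-3$.
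\end{proof}

For $\ell=1$ we recover the correspondence of \cite{DS}, in the model of \cite{AF}. The decomposition of $\cA$ into $2\times2$ matrices in \cite{BE} also has an analogue at every level. By \eqref{eq:delta}, the elements $E_{11}-E_{33}$ and $E_{33}-E_{22}$ act on $\cA$ as $L_e^2-L_{\bar e}^2$ and $R_e^2-R_{\bar e}^2$. So $\cA$ is the direct sum of the joint eigenspaces of these two operators, and these are weight spaces of $\cL$.

\section{Symmetric powers and cubic Jordan algebras}

From now on $\FF$ has characteristic $0$, and
\begin{equation}\label{eq:dec}
\cL=\fs\oplus(\g\otimes\sfA)\oplus\bigoplus_{k\ge1}(S^k\VV\otimes\sfB_k)\oplus\bigoplus_{k\ge1}(S^k\VV^*\otimes\sfC_k),
\end{equation}
where $\g=\g\otimes1$. Put $\cL^0=\fs\oplus(\g\otimes\sfA)$, $\cL^k=S^k\VV\otimes\sfB_k$ and $\cL^{-k}=S^k\VV^*\otimes\sfC_k$. Subscripts on $\cL$ will denote weight spaces. As in \cite{BE}, we identify $\bigwedge^2\VV$ with $\VV^*$, so that $v_1\wedge v_2=v_3^*$, and $\bigwedge^2\VV^*$ with $\VV$. Then $(v\wedge w)\wedge f=f(v)w-f(w)v$.

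The Clebsch--Gordan rules are
\begin{gather*}
S^k\VV\otimes S^l\VV=\bigoplus_{j}\VV(k+l-2j,j),\qquad S^k\VV\otimes S^l\VV^*=\bigoplus_j\VV(k-j,l-j),\\
\g\otimes S^k\VV=\VV(k+1,1)\oplus\VV(k,0)\oplus\VV(k-1,2)\oplus\VV(k-2,1),
\end{gather*}
where $0\le j\le\min(k,l)$ and the last summand is absent for $k=1$. Keeping only the modules in \eqref{eq:dec}, we obtain bilinear maps on the multiplicity spaces such that
\begin{equation}\label{eq:br}
\begin{split}
[v^k\otimes b,w^l\otimes b']&=v^kw^l\otimes b\cdot b'+\delta_{kl}(v\wedge w)^k\otimes b\times b'+(*),\\
[v^k\otimes b,f^l\otimes c]&=\begin{cases}
f(v)^lv^{k-l}\otimes bc,&k>l,\\
f(v)^kf^{l-k}\otimes bc,&k<l,\\
f(v)^{k-1}(vf)_0\otimes T(b,c)+f(v)^kD_{b,c},&k=l,
\end{cases}\\
[x\otimes a,v^k\otimes b]&=x(v^k)\otimes ab+(**).
\end{split}
\end{equation}
Here $v,w\in\VV$, $f\in\VV^*$, $(vf)_0=vf-\frac13f(v)I$ and $D_{b,c}\in\fs$. The term $(*)$ lies in $\g\otimes\sfA$ and occurs only if $k+l=3$. The term $(**)$ occurs only if $k\le3$, and lies in $\cL^{k-3}$ (in $\g\otimes\sfA$ if $k=3$). The subalgebra $\fs$ acts on the multiplicity spaces. Each formula, and each statement below, has a dual obtained by interchanging $\VV$ and $\VV^*$.

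We recall the algebras needed for the answer. A \emph{cubic Jordan algebra} over a field $\KK$ is a unital Jordan algebra $J$ with an associative trace, $\tr1=3$, that satisfies the Cayley--Hamilton identity of degree $3$. A \emph{Kummer element} is an invertible $t\in J$ with $\tr t=\tr t^{-1}=0$. Equivalently, its characteristic polynomial is $X^3-\lambda$ with $\lambda\ne0$.

The Tits construction \cite{T}, applied to $J$ and the split octonions, gives a Lie algebra $\cT(J)$ graded by the root system $\mathsf G_2$, with grading subalgebra $\cT(\KK)$. We use the following standard facts (see \cite{BZ}, and compare \cite{BE,DW}).

The long root spaces are one-dimensional. If $\gamma_1,\gamma_2,\gamma_3$ are short roots with sum $0$, the root spaces for $\pm\gamma_i$ are copies $J_i^\pm$ of $J$. The zero weight space acts faithfully on $\bigoplus_jJ_j^+$, and
\[
[[x_i^+,y_i^-],z_j^+]=\bigl(2(xy)z+2(zy)x-2(xz)y-(1-\delta_{ij})\tr(xy)z\bigr)_j^+.
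\]
For $i\neq j$, the bracket $[x_i^+,y_j^-]$ is $\tr(xy)$ times a fixed long root vector. Consequently
\begin{equation}\label{eq:tits}
[x_i^+,y_i^-]=\gamma_i^\vee\iff y=x^{-1},\qquad [x_i^+,y_j^-]=0\iff\tr(xy)=0\quad(i\ne j).
\end{equation}
The algebra $\cT(J)$ is simple if and only if the form $\tr(xy)$ is nondegenerate. Finally, by Benkart and Zelmanov \cite{BZ}, a centerless $\mathsf G_2$-graded Lie algebra over $\KK$ with one-dimensional long root spaces is isomorphic to some $\cT(J)$. The isomorphism extends any chosen identification of the grading subalgebra with $\cT(\KK)$.

\begin{theorem}\label{th:simple}
Let $\cL$ be a simple Lie algebra, of any dimension, that decomposes as in \eqref{eq:dec}. Then exactly one of the following holds.
\begin{enumerate}
\item $\sfB_k=\sfC_k=0$ for $k\ge3$, and $\cL\cong\cK(\cA)$ for a simple structurable algebra $\cA$.
\item $\sfB_k=\sfC_k=0$ for $k\ne3$, and $\sfB_3,\sfC_3$ are one-dimensional over the centroid $\KK$ of $\cL$. There are a cubic Jordan $\KK$-algebra $J$ with nondegenerate trace form, a Kummer element $t\in J$, and an isomorphism $\cL\cong\cT(J)$ under which
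\begin{equation}\label{eq:emb}
E_{12}=1_1^+,\qquad E_{21}=1_1^-,\qquad E_{23}=t_2^+,\qquad E_{32}=(t^{-1})_2^-.
\end{equation}
\end{enumerate}
Conversely, for every such pair $(J,t)$ over an extension $\KK$ of $\FF$, the formulas \eqref{eq:emb} embed $\g$ in $\cT(J)$ with a decomposition as in \textup{(2)}.
\end{theorem}

An element $X$ is a \emph{sandwich} if $(\ad X)^2=0$. By a theorem of Grishkov \cite{G}, in characteristic $0$ a sandwich generates a locally nilpotent ideal. So a simple Lie algebra containing $\g$ has no nonzero sandwich.

We need one instance of the Jacobi identity. Let $k\ge3$, let $b,b'\in\sfB_k$ satisfy $b\cdot b'=0$, and let $c\in\sfC_k$. Put
\[
X=v^k\otimes b,\quad X'=w^k\otimes b',\quad Y=f^k\otimes c,\quad \xi=f(w)v,\quad \eta=f(v)w.
\]
Write $\theta_{b,c}$ for the operator $D_{b,c}-\frac k3T(b,c)$ on $\sfB_k$. The $\cL^k$-component of $[[X,Y],X']$ is $\eta^k\otimes\theta_{b,c}b'+k\eta^{k-1}\xi\otimes T(b,c)b'$. So the identity $[[X,Y],X']-[[X',Y],X]=[[X,X'],Y]$ gives
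\begin{multline}\label{eq:jac}
\eta^k\otimes\theta_{b,c}b'+k\eta^{k-1}\xi\otimes T(b,c)b'-k\eta\xi^{k-1}\otimes T(b',c)b-\xi^k\otimes\theta_{b',c}b\\
=(\eta-\xi)^k\otimes(b\times b')\times c.
\end{multline}
For generic $v,w,f$, the monomials $\eta^{k-i}\xi^i$ are linearly independent. If $k\geq4$, the monomial $\eta^{k-2}\xi^2$ is missing on the left, so every term of \eqref{eq:jac} vanishes. If $k=3$, we obtain
\begin{equation}\label{eq:three}
T(b,c)b'=T(b',c)b=-(b\times b')\times c=-\theta_{b,c}b'.
\end{equation}

\begin{lemma}\label{le:sand}
Let $k\ge4$ and $b\in\sfB_k$. Suppose that $b\cdot\sfB_l=0$ for $l\ge k$ and $b\,\sfC_l=0$ for $l\ge2k$. Then $X=v^k\otimes b$ is a sandwich.
\end{lemma}

\begin{proof}
We have $[X,\cL^0]\subseteq v^{k-1}\VV\otimes\sfB_k$, and this space commutes with $X$. The element $[X,w^l\otimes b']$ is the sum of an element of $\cL^{k+l}$ and an element of $(v\wedge w)^k\otimes\sfC_k$. The first commutes with $X$ by hypothesis, and the second because $(v\wedge w)(v)=0$.

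Now let $Y=f^l\otimes c$. If $l\ge2k$, then $[X,Y]=0$. If $l=k$, then $[[X,Y],X]=0$ by \eqref{eq:jac} with $b'=b$. In the remaining cases $[X,[X,Y]]=f(v)^lv^{2k-l}\otimes b''$, where $b''=b\cdot(bc)$ for $l<k$ and $b''=b(bc)$ for $k<l<2k$. For $X'=w^k\otimes b$, the element $[X,[X',Y]]-[X',[X,Y]]$ of $\cL^{2k-l}$ equals
\begin{align*}
\bigl(f(w)^lv^kw^{k-l}-f(v)^lw^kv^{k-l}\bigr)\otimes b''&\qquad(l<k),\\
\bigl(f(w)^kf(v)^{l-k}v^{2k-l}-f(v)^kf(w)^{l-k}w^{2k-l}\bigr)\otimes b''&\qquad(l>k).
\end{align*}
It also equals $[[X,X'],Y]$, which lies in $\cL^{-k-l}$. Hence $b''=0$.
\end{proof}

The next lemma uses the symmetry argument familiar from Cartan prolongations. Put $\cP=\fs\oplus\bigoplus_{k\ge1}\cL^k$.

\begin{lemma}\label{le:ideal}
Let $k\ge4$ and $b\in\sfB_k$. If $[S^k\VV\otimes b,\cL]\subseteq\cP$, then the ideal generated by $S^k\VV\otimes b$ is contained in $\cP$.
\end{lemma}

\begin{proof}
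Let $\pi$ be the projection of $\cL$ onto $(\g\otimes\sfA)\oplus\bigoplus_{l\ge1}\cL^{-l}$ along $\cP$. Suppose that the lemma fails, and take $r$ minimal such that some
\[
\Phi=\pi[z_r,[\dots,[z_1,v^k\otimes b]\dots]]
\]
is nonzero. Then $r\ge2$. Interchanging two adjacent $z_i$ changes the bracket by a shorter one, so $\Phi$ is symmetric in the $z_i$.

We may assume that each $z_i$ lies in $\fs$ or has one of the forms $x\otimes a$, $w^l\otimes b'$, $f^l\otimes c$. Let $z_i\in\cL^{d_i}$, and put $d=k+\sum d_i$. In \eqref{eq:br}, every term that does not add degrees lies in the image of $\pi$. So, in any ordering of the $z_i$, the bracket reached after $j<r$ steps lies in $\cP\cap\cL^{k+d_1+\dots+d_j}$.

Suppose that all $d_i\ge0$. The last step starts in degree $d-d_r\ge4$, and can leave $\cP$ only through the product $\times$. Hence $d_r=d/2$. By symmetry $d_1=d_2=d/2$, which contradicts $d\ge k+d_1+d_2$.

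So some $d_i$ is negative. Placing $z_i$ last shows that $\Phi\in\cL^d$ and $d\le0$. Suppose that some other $d_j$ is nonnegative, and place $z_j$ last. The preceding bracket is a nonzero element of $\cP\cap\cL^{d-d_j}$. Hence $d=d_j=0$, that bracket lies in $\fs$, and $z_j=x\otimes a$. As $x$ varies, $\Phi=x\otimes a'$ for a fixed $a'$. Placing $z_j$ first instead shows that $\Phi=0$ whenever $xv=0$. Therefore $a'=0$, a contradiction.

Thus $z_i=f_i^{-d_i}\otimes c_i$ for all $i$. By \eqref{eq:br}, $\Phi$ lies in $f_r^{-d}\otimes\sfC_{-d}$ if $d<0$, and in $(vf_r)_0\otimes\sfA$ if $d=0$. The same holds with $f_{r-1}$ in place of $f_r$. So $\Phi=0$ whenever $f_{r-1}$ and $f_r$ are linearly independent. Since $\Phi$ is polynomial in the $f_i$, it vanishes identically, again a contradiction.
\end{proof}

\begin{proposition}\label{pr:four}
If $\cL$ is simple, then $\sfB_k=\sfC_k=0$ for all $k\ge4$.
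\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{eq:van}
\sfB_l\,\sfC_{k+l}=0\qquad(k,l\ge4).
\end{equation}
Put $j=k+l$, $X=v_1^l\otimes b$, $Y=(v_1^*)^j\otimes c$ and $c'=bc\in\sfC_k$, so that $[X,Y]=(v_1^*)^k\otimes c'$. We check the hypotheses of the dual of Lemma \ref{le:sand} for $c'$.

Let $F\in S^i\VV^*$ and $c''\in\sfC_i$. Polarizing \eqref{eq:br} shows that $[X,F\otimes c'']$ vanishes if $F$ has degree less than $\min(i,l)-1$ in $v_1^*$. If $i>l$, this bracket equals $\frac{(i-l)!}{i!}\,\partial^lF\otimes bc''$, where $\partial$ is differentiation with respect to $v_1^*$. The dual statements hold for $Y$.

Let $i\ge k$ and $Z_s=(v_1^*)^s(v_2^*)^{i-s}\otimes c''$ for $s=0,1$. Then $[X,Z_s]=0$, so $[[X,Y],Z_s]=[X,[Y,Z_s]]$. The components in $\cL^{-k-i}$ give
\[
c'\cdot c''=\frac{(k+i)!}{(j+i)!}\,\frac{(j+s)!}{(k+s)!}\;b(c\cdot c'').
\]
The two values of $s$ give different coefficients, so $c'\cdot c''=0$.

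Let $i\ge2k$, $b''\in\sfB_i$ and $Z_s=v_1^sv_2^{i-s}\otimes b''$ for $s=k,k+1$. Since $\min(i,j)\ge k+4$, we have $[Y,Z_s]=0$, so $[[X,Y],Z_s]=[[X,Z_s],Y]$. The components in $\cL^{i-k}$ give
\[
-b''c'=\frac{i!}{(l+i)!}\,\frac{(l+s)!}{s!}\;(b\cdot b'')c.
\]
As before, $b''c'=0$. Hence $(v_1^*)^k\otimes c'$ is a sandwich, and $c'=0$. This proves \eqref{eq:van}.

Next let $b\in\sfB_k$ and $b'\in\sfB_l$ with $k,l\ge4$, and consider
\[
Z=[v^k\otimes b,v^l\otimes b']=v^{k+l}\otimes b\cdot b'.
\]
For $j\ge k+l$, both factors commute with $\cL^{-j}$ by \eqref{eq:van}, so $Z$ does too. The Jacobi identity and \eqref{eq:br} give $[Z,\cL^{k+l}]\subseteq\cL^{2k+2l}$. All other brackets with $Z$ lie in $\cP$ directly by \eqref{eq:br}. By Lemma \ref{le:ideal}, $Z$ generates an ideal contained in $\cP$. This ideal misses $\g$, so it is zero, and $\sfB_k\cdot\sfB_l=0$.

Together with \eqref{eq:van}, this shows that Lemma \ref{le:sand} applies to every $b\in\sfB_k$ with $k\ge4$. Hence $\sfB_k=0$, and dually $\sfC_k=0$.
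\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple}]
If $\sfB_3=\sfC_3=0$, then (1) holds by Proposition \ref{pr:four} and Corollary \ref{co:main}. Assume otherwise. The weights of $\cL$ lie in
\[
\Gamma=\{0,\ \pm\ep_i,\ \pm2\ep_i,\ \pm3\ep_i,\ \ep_i-\ep_j\}.
\]
With $|\ep_i|=1$, their squared lengths are $0,1,4,9,3$. Also $\cL_{3\ep_i}=v_i^3\otimes\sfB_3$ and $\cL_{-3\ep_i}=(v_i^*)^3\otimes\sfC_3$.

\smallskip
\emph{Step 1: a nonzero cubic expression.} Let $b\in\sfB_3$ satisfy $b\times b=0$. By weights, $(\ad v_1^3\otimes b)^2$ can be nonzero only on $\cL_{-3\ep_1}$. It vanishes there by \eqref{eq:three}. So $v_1^3\otimes b$ is a sandwich, and $b=0$. The dual statement holds as well.

Hence $\sfB_3$ and $\sfC_3$ are both nonzero. Fix $0\ne b\in\sfB_3$, and put $c=b\times b\ne0$ and $z_0=T(b,c)$. By \eqref{eq:three}, $z_0b=-c\times c\neq0$, so $z_0\ne0$.

\smallskip
\emph{Step 2: the weights form the root system $\mathsf G_2$.} Let $b_1,b_2,b_3\in\sfB_3$, and put $h_i=E_{ii}-\frac13I$. The Jacobi identity for the three elements $v_i^3\otimes b_i$ shows that $z=T(b_j,b_{j+1}\times b_{j+2})$ does not depend on $j\in\mathbb Z/3$. It also shows that the elements $D_j=D_{b_j,b_{j+1}\times b_{j+2}}$ have sum $0$. In particular $D_{b,c}=0$.

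By \eqref{eq:br}, $h_i\otimes z+D_j\in[\cL_{3\ep_i},\cL_{-3\ep_i}]$ for all $i,j$. Averaging over $j$ puts $h_i\otimes z$ in this space. So $h_i\otimes z$ annihilates $\cL_\mu$ whenever neither of $\mu\pm3\ep_i$ lies in $\Gamma$. Comparing lengths, this is the case for
\begin{equation}\label{eq:kill}
\mu=\pm\ep_j,\ \pm2\ep_j,\ \ep_j-\ep_k\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}

Let $\mathcal U$ be the sum of the $\cL_\mu$ with $\mu$ outside the root lattice of $\g$. Any two of the $h_i$ span $\fh$, so $\fh\otimes z_0$ centralizes $\mathcal U$, and hence the ideal $\mathcal U+[\mathcal U,\mathcal U]$. Since $\cL$ is simple, $\mathcal U=0$. Thus $\sfB_k=\sfC_k=0$ for $k=1,2$. The nonzero weights form a root system of type $\mathsf G_2$, with short roots $\ep_i-\ep_j$ and long roots $\pm3\ep_i$.

\smallskip
\emph{Step 3: each $z$ of Step 2 lies in $\KK1$.} On each root space $\cL_\mu$ there is a linear map $\zeta$ with $[h\otimes z,y]=\mu(h)\zeta y$ for all $h\in\fh$. This follows from \eqref{eq:kill} for short roots, and from \eqref{eq:br} for long roots. Let $y\in\cL_\mu$ and $y'\in\cL_\nu$ with $\mu\ne\pm\nu$. Since $\ad(h\otimes z)$ is a derivation and $\mu,\nu$ are linearly independent,
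\begin{equation}\label{eq:cent}
\zeta[y,y']=[\zeta y,y']=[y,\zeta y'].
\end{equation}
Now let $y\in\cL_\mu$, $y'\in\cL_{-\mu}$ and $w\in\cL_\nu$. If $\nu\ne\pm\mu$, the Jacobi identity and \eqref{eq:cent} give
\[
\zeta[[y,y'],w]=[[\zeta y,y'],w]=[[y,\zeta y'],w]=[[y,y'],\zeta w].
\]
These equalities extend to $\nu=\pm\mu$ by the Leibniz rule and \eqref{eq:cent}. Indeed, $\cL_\nu=[E_\alpha,\cL_{\nu-\alpha}]$ for any root $\alpha\ne\nu$ of $\g$ with $\langle\nu,\alpha^\vee\rangle>0$.

By simplicity, $\cL_0=\sum_{\mu\neq0}[\cL_\mu,\cL_{-\mu}]$, and $\cL_0$ acts faithfully on the sum of the root spaces. So the rule $\zeta[y,y']=[\zeta y,y']$ extends $\zeta$ to $\cL_0$. The extended map commutes with the adjoint action of every root vector, so it belongs to the centroid $\KK$, which is a field. Faithfulness gives $h\otimes z=\zeta(h\otimes1)$, as claimed.

\smallskip
\emph{Step 4: identification.} For $b'\in\sfB_3$, equation \eqref{eq:three} gives $z_0b'=T(b',c)b$. Both $z_0$ and $T(b',c)$ lie in $\KK1$ by Step 3. So $\sfB_3=\KK b$, and dually $\dim_\KK\sfC_3=1$.

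Take the simple roots $\alpha=\ep_1-\ep_2$ and $\beta=3\ep_2$, and the elements
\[
E_{12},\qquad E_{21},\qquad v_2^3\otimes b,\qquad z_0^{-1}(v_2^*)^3\otimes c.
\]
The bracket of the last two is $h_2=\beta^\vee$. The remaining Chevalley--Serre relations for $\mathsf G_2$ hold by weights. So these elements generate a split algebra of type $\mathsf G_2$ over $\KK$ with Cartan subalgebra $\KK\fh$, and $\cL$ is graded by its root system.

By \cite{BZ}, $\cL\cong\cT(J)$, and the trace form of $J$ is nondegenerate since $\cL$ is simple. We may arrange that $\gamma_1=\ep_1-\ep_2$, $\gamma_2=\ep_2-\ep_3$, $E_{12}=1_1^+$ and $E_{21}=1_1^-$. Write $E_{23}=t_2^+$. By \eqref{eq:tits}, the relation $[E_{23},E_{32}]=\gamma_2^\vee$ says that $t$ is invertible and $E_{32}=(t^{-1})_2^-$. The relations $[E_{23},E_{21}]=0=[E_{12},E_{32}]$ say that $\tr t=\tr t^{-1}=0$. This proves (2).

\smallskip
Conversely, let $t$ be a Kummer element. By \eqref{eq:tits}, the elements \eqref{eq:emb} satisfy the Chevalley relations of type $\mathsf A_2$. They are ad-nilpotent, so they also satisfy the Serre relations and generate a copy of $\g$. By Lemma \ref{le:int}, $\cT(J)$ is a sum of finite-dimensional irreducible $\g$-modules. Its dominant weights are $0$, $\omega_1+\omega_2$, $3\omega_1$ and $3\omega_2$. The last two are long roots, so their weight spaces are one-dimensional over $\KK$. This is the decomposition in (2).
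\end{proof}

In case (2), comparing short root spaces gives $\dim_\KK J=\dim_\KK\sfA+2$. Over an algebraically closed field, Example \ref{ex:exc} is obtained from $t=\diag(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of $1$. There $J$ is $\FF^3$ or the algebra of hermitian $3\times3$ matrices over a composition algebra.

\begin{thebibliography}{Jan}

\bibitem[A]{A} B.~N. Allison, \emph{A class of nonassociative algebras with involution containing the class of Jordan algebras}, Math. Ann. \textbf{237} (1978), 133--156.

\bibitem[AF]{AF} B.~N. Allison and J.~R. Faulkner, \emph{Nonassociative coefficient algebras for Steinberg unitary Lie algebras}, J. Algebra \textbf{161} (1993), 1--19.

\bibitem[BB]{BB} Y.~Bahturin and G.~Benkart, \emph{Some constructions in the theory of locally finite simple Lie algebras}, J. Lie Theory \textbf{14} (2004), 243--270.

\bibitem[BE]{BE} G.~Benkart and A.~Elduque, \emph{Lie algebras with prescribed $\fsl_3$ decomposition}, Proc. Amer. Math. Soc. \textbf{140} (2012); arXiv:1101.0489.

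\bibitem[BZ]{BZ} G.~Benkart and E.~Zelmanov, \emph{Lie algebras graded by finite root systems and intersection matrix algebras}, Invent. Math. \textbf{126} (1996), 1--45.

\bibitem[DS]{DS} T.~De Medts and M.~Smet, \emph{Lie algebras graded by the root system $AG_2$}, arXiv:2611.12536.

\bibitem[DW]{DW} T.~De Medts and T.~Wiedemann, \emph{From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras}, arXiv:2602.06147.

\bibitem[D]{D} E.~B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sb. \textbf{30} (1952), 349--462.

\bibitem[EO]{EO} A.~Elduque and S.~Okubo, \emph{Lie algebras with $S_4$-action and structurable algebras}, J. Algebra \textbf{307} (2007), 864--890.

\bibitem[G]{G} A.~N. Grishkov, \emph{Local nilpotency of an ideal of a Lie algebra generated by an element of the second order}, Sibirsk. Mat. Zh. \textbf{23} (1982), 181--183.

\bibitem[J]{J} N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

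\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[O]{O} S.~Okubo, \emph{Symmetric triality relations and structurable algebras}, Linear Algebra Appl. \textbf{396} (2005), 189--222.

\bibitem[T]{T} J.~Tits, \emph{Alg\`ebres alternatives, alg\`ebres de Jordan et alg\`ebres de Lie exceptionnelles. I}, Indag. Math. \textbf{28} (1966), 223--237.

\bibitem[Y]{Y} H.~M. Yaseen, \emph{$(\Theta_n,sl_n)$-graded Lie algebras $(n=3,4)$}, arXiv:2003.14352.

\bibitem[Z]{Z} E.~I. Zelmanov, \emph{Lie algebras with a finite grading}, Mat. Sb. \textbf{124} (1984), 353--392.

\end{thebibliography}

\end{document}
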